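\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\OO}{\mathcal O}
\newcommand{\IZ}{\mathcal I_Z}
\newcommand{\HH}{\mathscr H}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\Db}{\overline{\Delta}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Jac}{Jac}

\newtheoremstyle{res}{}{}{\itshape}{}{\bfseries}{.}{5pt}{(\thmnumber{#2}) \thmname{#1}}
\newtheoremstyle{rmk}{}{}{\normalfont}{}{\bfseries}{.}{5pt}{(\thmnumber{#2}) \thmname{#1}}
\newtheoremstyle{pnt}{}{}{\normalfont}{}{\bfseries}{}{5pt}{(\thmnumber{#2})}
\theoremstyle{res}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
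\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{rmk}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{pnt}
\newtheorem{pa}[thm]{}
\newcommand{\step}[2]{\par\smallskip\emph{Step #1: #2}}

\title[Log essential valuations in arbitrary dimension]{Normalized Berkovich spaces and log essential valuations in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the log essential valuations of a variety of any dimension over a field of characteristic zero in terms of its normalized non-archimedean link. A divisorial valuation appears on every log resolution by an algebraic space if and only if it lies in no analytic domain modeled on the tube around a normal crossing point of codimension at least two. This extends a theorem of Fantini on surfaces, and requires no algebraicity of the boundary of the domain. In particular, being log essential depends only on a completed local ring. The proof rests on an algebraization theorem that holds over every perfect field. We also show that the companion criterion for essential valuations is valid up to one explicit exception, and that this exception occurs in every dimension at least four.
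\end{abstract}

\maketitle

\section{Introduction}

Berkovich's theory over a trivially valued field $k$ turns spaces of valuations into analytic spaces. If $X$ is a $k$-variety and $Z$ is a closed subscheme containing its singular locus, the semivaluations centered in $Z$ and not supported on $Z$ form such a space, studied by Thuillier \cite{Thu}. Fantini \cite{Fan} introduced its quotient $T_{X,Z}$ by rescaling, the \emph{normalized non-archimedean link} of $Z$ in $X$, and showed that it looks locally like an analytic space over $k((t))$. The link is unchanged when $X$ is modified over $Z$, so one can hope to read from it what all the resolutions of $(X,Z)$ have in common.

A divisorial point of $T_{X,Z}$ is called \emph{log essential} (respectively \emph{essential}) if it is a divisor on all log resolutions (respectively all resolutions) of $(X,Z)$. For a surface over an algebraically closed field, Fantini proved that a divisorial point fails to be log essential exactly when it has a neighborhood that is a disc or a standard annulus, subject to conditions on the boundary. He gave a parallel criterion for essential valuations \cite[Theorems 10.4 and 10.8]{Fan}. The analytic structure of the link has since been used to characterize sandwiched singularities \cite{FFR} and to reprove the resolution of surfaces in characteristic zero \cite{FT}. To our knowledge the two criteria have remained confined to surfaces. In higher dimension essential divisors have been determined for special classes, such as toric varieties \cite{IK} and threefold singularities of type $cA_1$ \cite{JK}, and de Fernex \cite{dF} discovered that the answer depends on whether resolutions are required to be schemes.

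In this paper we prove the criterion for log essential valuations in all dimensions. We call an analytic domain of $T_{X,Z}$ \emph{simple} if it is isomorphic, compatibly with the ideal of $Z$, to the complement of a divisor $x_1^{a_1}\cdots x_r^{a_r}=0$ in the normalized space of $\Spf B[[x_1,\ldots,x_c]]$, where $B$ is a smooth $k$-algebra and $c\geq2$. Our main result, Theorem~\ref{thm_main}, states that \emph{in characteristic zero, and in any dimension, a divisorial point of $T_{X,Z}$ is log essential if and only if it belongs to no simple domain}. Here log resolutions may be algebraic spaces, and de Fernex's example shows that the statement is false otherwise. It follows that whether a valuation is log essential depends only on the completion of $(X,Z)$ at its center.

The proof for surfaces identifies a disc or an annulus with a formal fiber of a model, using the correspondence between models and finite sets of divisorial points. In dimension three there are already simple domains that are transcendental, and we do not exclude them by any finiteness condition on the boundary. We therefore proceed differently. We first cut a simple domain down to a \emph{chart}, a morphism $\Spec K[[x,y]]\to X$ with $K$ a function field, which embeds a disc or an annulus in the link. An end of this disc or annulus may follow a transcendental formal curve. We straighten the curve by a formal automorphism and glue the end back, which lowers the order of a Jacobian. After finitely many steps the chart can be algebraized by Artin approximation and inserted in a modification of $X$. The local study of the ends adapts N\'eron's desingularization along an arc \cite[Chapter 3]{BLR}, and the gluing uses the cohomological argument for the rigidity of negative neighborhoods, as in \cite{HR}.

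All of this works over any perfect field and gives Theorem~\ref{thm_local}. Resolution of singularities is needed only to complete the modification that we construct. For that reason Theorem~\ref{thm_main} is restricted to surfaces in positive characteristic.

Essential valuations behave differently. The natural extension of Fantini's second criterion holds with one exception, that of order valuations at points of codimension at least three (Theorem~\ref{thm_essential}). In every dimension $n\geq4$ this exception is real, and being essential is not determined by the completed local ring, even though algebraic spaces are allowed (Theorem~\ref{thm_counter}). Our example exploits the monodromy of small resolutions, an obstruction used by Johnson and Koll\'ar in \cite{JK}. We do not know whether the exception occurs for threefolds.

The paper is organized as follows. Section~\ref{sec_def} contains the definitions. In Section~\ref{sec_charts} we pass from domains to two-dimensional charts. Their ends are studied in Section~\ref{sec_ends} and straightened in Section~\ref{sec_straight}, and charts are algebraized in Section~\ref{sec_alg}. Sections~\ref{sec_log} and~\ref{sec_ess} treat log essential and essential valuations.

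\section{Links, modifications and simple domains}\label{sec_def}

In this section we fix our conventions, define simple and elementary domains, and show that regular points of modifications give rise to them.

\begin{pa}
Let $k$ be a trivially valued perfect field. Let $X$ be an integral separated $k$-scheme of finite type, of dimension $n\geq2$ and with function field $L$. Let $Z\subsetneq X$ be a nonempty closed subscheme, with ideal $\IZ$, such that $X\setminus Z$ is smooth. Semivaluations are written additively and are trivial on $k$.

As a topological space, $T=T_{X,Z}$ is the compact Hausdorff space of the semivaluations $u$ that have a center on $X$ and satisfy $u(\IZ)=1$. We rescale semivaluations in this way without further mention. The space $T$ carries a $G$-topology, whose admissible subsets are the \emph{analytic domains}, and sheaves $\OO^\circ_T\subset\OO_T$ of analytic functions, the former consisting of those bounded by $1$; see \cite[\S3]{Fan}. Isomorphisms are required to respect all these structures. We write $\HH(u)$ for the completed residue field of $u$. A point of $T$ is \emph{divisorial} if it is a valuation of $L$ whose residue field has transcendence degree $n-1$ over $k$.
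\end{pa}

\begin{pa}
A \emph{modification} of $(X,Z)$ is an integral algebraic space $Y$ with a proper morphism $Y\to X$ that is an isomorphism over $X\setminus Z$. Every point of $T$ has a center on $Y$. A point $y$ of $Y$ has affine \'etale neighborhoods with trivial residue field extension, whose limit defines the henselian local ring $\OO^h_{Y,y}$.

We call an ideal of a regular local ring \emph{monomial} if it is generated by a single monomial in a regular system of parameters. We say that $y$ is a \emph{normal crossing point} if $\OO^h_{Y,y}$ is regular and $\IZ\OO^h_{Y,y}$ is monomial. It is a \emph{strict} one if moreover the irreducible components of the preimage of $Z$ are regular at $y$. A modification is a \emph{resolution}, a \emph{log resolution} or a \emph{strict log resolution} if all its points are regular, normal crossing or strict normal crossing points respectively. Thus on a log resolution a component may cross itself, but the branches at a point are defined over its residue field. For surfaces over an algebraically closed field this is the notion used in \cite{Fan}.

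A divisorial point of $T$ is \emph{essential} (respectively \emph{log essential}) if its center has codimension one on every resolution (respectively log resolution).
\end{pa}

\begin{pa}\label{admissible}
An \emph{admissible blowup} of $X$ is the blowup of an ideal containing a power of $\IZ$. Finitely many admissible blowups are dominated by a single one, and so is every modification \cite[I.5.7.12]{RG}. Let $\mu$ be a Krull valuation of $L$ centered on an affine open $\Spec A_0$ of $X$, and let $a,b\in A_0$ satisfy $\mu(b)\leq\mu(a)$ and $\mu(b)\leq N\mu(\IZ)$ for some $N$. Then $a/b$ is regular at the center of $\mu$ on some admissible blowup: extend the ideal $(a,b)+\IZ^N$ to $X$ and blow it up. In particular every divisorial point of $T$ is a divisor on the normalization of an admissible blowup.
\end{pa}

\begin{pa}\label{def_simple}
Let $2\leq c\leq n$, let $B$ be a smooth integral $k$-algebra of dimension $n-c$, and give $A=B[[x_1,\ldots,x_c]]$ the $(x_1,\ldots,x_c)$-adic topology. For a nonzero ideal $J\subset(x_1,\ldots,x_c)$ set
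\[
\Delta(A,J)=T_{\Spf A}\setminus V(J),
\]
where $T_{\Spf A}$ is the normalized space of $\Spf A$. Its points are the semivaluations $u\colon A\to[0,\infty]$ with $u(x_i)>0$ for all $i$ and $u(J)=1$. Its ring of analytic functions bounded by $1$ is $A$. Indeed, by a theorem of de Jong this is true for $T_{\Spf A}\setminus V(t)$ whenever $0\neq t\in J$, and restriction to that subspace is injective; see the proof of \cite[Corollary 4.14]{Fan}.

Let $U$ be an analytic domain of $T$ whose points are all centered in one affine open $\Spec A_0$ of $X$, so that we have a homomorphism $A_0\to\OO^\circ_T(U)$. We say that $U$ is \emph{elementary} if there is an isomorphism $U\cong\Delta(A,J)$ such that $\IZ$ generates the ideal $J$ of $\OO^\circ_T(U)\cong A$. We say that $U$ is \emph{simple} if one can take $J=(x_1^{a_1}\cdots x_r^{a_r})$, with $1\leq r\leq c$ and all $a_i>0$.
\end{pa}

\begin{rem}
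If $n=2$ and $k$ is algebraically closed, the models of simple domains are the disc ($r=1$) and the standard annulus ($r=2$) of \cite[\S8]{Fan}. The equality $\IZ A=J$ replaces the two boundary conditions of \cite[10.3]{Fan}. Some compatibility with $Z$ is necessary: in $T_{\mathbb A^2,0}$ the locus where a coordinate does not vanish is a disc, and it contains the log essential valuation $\ord_0$.
\end{rem}

\begin{ex}\label{ex_transcendental}
Let $X=\Spec k[t,x,y]$ and $Z=V(t)$, and let $\gamma\in xk[[x]]$ be transcendental over $k(x)$. The substitution $y=\gamma(x)+ts$ identifies $\Delta(k[[t,x,s]],(t))$ with the open subset $U$ of $T$ where $u(x)>0$ and $u(y-\gamma(x))>u(t)$. So $U$ is simple. However, $k[[t,x,s]]$ is not the completed local ring of a modification of $X$. Indeed, its $t$-adic valuation induces $\ord_Z$ on $L$, whereas the Jacobian of the substitution vanishes along $t=0$.
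\end{ex}

\begin{lem}\label{lem_tube}
Assume that the center $y$ of a point $v\in T$ on a modification $Y$ is a regular (respectively normal crossing) point of codimension $c\geq2$. Then $v$ belongs to an elementary (respectively simple) domain.
\end{lem}

\begin{proof}
Take an affine \'etale neighborhood $Y_1$ of $y$, with trivial residue field extension, that maps into an affine open of $X$. Shrinking it, we can assume that $Y_1$ is smooth, that the closure $C=\Spec B$ of $y$ is smooth and cut out by functions $x_1,\ldots,x_c$, and that $C\to Y$ is an immersion. In the normal crossing case we can also assume that $\IZ$ is generated by a monomial in the $x_i$. The completion of $Y_1$ along $C$ is $\Spf A$, with $A\cong B[[x_1,\ldots,x_c]]$.

Let $X'$ be an admissible blowup dominating $Y$, set $Y_1'=X'\times_YY_1$, and let $C'\subset Y'_1$ be the preimage of $C$. The proper morphism $Y'_1\to Y_1$ is an isomorphism away from $Z$. It therefore identifies the tubes of $C'$ and of $C$, that is the analytic spaces of semivaluations centered in them, once the zero locus of $\IZ$ is removed. The \'etale morphism $Y_1'\to X'$ is an immersion on $C'$. So it induces an isomorphism of formal completions along $C'$, and hence of tubes \cite[2.22]{Fan}. The tube of a locally closed subscheme of $X'$ is an analytic domain. Passing to the quotient by rescaling, we obtain an isomorphism of $\Delta(A,\IZ A)$ with an analytic domain of $T$ containing $v$.
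\end{proof}

\section{Charts}\label{sec_charts}

We now isolate the properties of an elementary domain that will be used, and reduce its study to that of a ring of dimension two.

\begin{pa}\label{def_chart}
Let $(R,\m)$ be a complete regular local $k$-algebra of dimension at least two, whose residue field $K$ is finitely generated over $k$, with $\dim R+\trdeg_kK=n$. Let $f\colon\Spec R\to X$ be a $k$-morphism such that $J=\IZ R$ is a nonzero proper ideal. Denote by $\Db_f$ the space of semivaluations $u\colon R\to[0,\infty]$ with $u(J)=1$, which is compact for pointwise convergence, and by $\Delta_f$ the subspace where $u(\m)>0$. There is a continuous map $f_*\colon\Db_f\to T$. We say that $f$ is a \emph{chart} if:
\begin{enumerate}[label=(C\arabic*)]
\item $f_*$ is a homeomorphism of $\Delta_f$ onto its image;
\item $\HH(f_*u)\to\HH(u)$ is an isomorphism for every $u\in\Delta_f$.
\end{enumerate}
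The \emph{dimension} of the chart is that of $R$, and its \emph{vertex} is the point $f_*\ord_\m$. By (C2) the vertex is divisorial, so $f$ is dominant and $L\subset\Frac R$. We call $f$ a \emph{log chart} if $J$ is monomial.

An \emph{end} of a two-dimensional chart is a prime $P\supset J$ of height one. We identify it with the point $\ord_P$ of $\Db_f$, and set $w_P=f_*\ord_P$. A two-dimensional log chart is \emph{strict} if distinct ends $P$ give distinct points $w_P$.
\end{pa}

\begin{pa}\label{stability}
A semivaluation centered at the maximal ideal $\n$ of a noetherian local ring extends uniquely to the completion, with the same completed residue field. This bijection is a homeomorphism, because $\min\{u(g),Nu(\n)\}$ depends only on $g$ modulo $\n^N$.

Let $f$ be a chart, and let $R'$ be a regular local ring of dimension at least two that dominates $R$ and is obtained from it by blowups with centers over $V(J)$. The semivaluations centered at the closed point of $R'$ with $u(J)=1$ form a subspace of $\Delta_f$. Together with the dimension formula, this shows that $\Spec\widehat{R'}\to X$ is a chart.
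\end{pa}

\begin{lem}\label{lem_domain_chart}
Let $U\cong\Delta(A,J)$ be an elementary domain, and let $\p\subset A$ be the center of a point $v$ of $U$. Then the induced morphism $f\colon\Spec\widehat{A_\p}\to X$ is a chart, and $v\in f_*\Delta_f$. If $U$ is simple, $f$ is a log chart.
\end{lem}

\begin{proof}
Let $\psi\colon\Delta(A,J)\to U$ be the isomorphism. For every point $u$, it identifies the residue fields of the stalks of the structure sheaves at $u$ and at $\psi(u)$. These are dense subfields of $\HH(u)$ and $\HH(\psi(u))$. A germ $a$ with $|a(u)|<1$ is bounded by $1$ near $u$, so $|a(\psi(u))|\leq1$. Two nontrivial absolute values related in this way are equivalent. Hence $\psi$ is the map induced by $A_0\to A$, and it preserves completed residue fields. It remains to restrict $\psi$ to the semivaluations with center $\p$ and to apply \ref{stability}. The last assertion holds because the $x_i$ are part of a regular system of parameters at $\p$.
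\end{proof}

\begin{prop}\label{prop_reduction}
Let $f$ be a chart, and let $u\in\Delta_f$ be such that $v=f_*u$ is divisorial.
\begin{enumerate}
\item If $u\neq\ord_\m$, then $v$ is the vertex of a two-dimensional chart, which can be chosen strict if $f$ is a log chart.
\item If $u=\ord_\m$ and $f$ is a log chart, then $v$ is the vertex of a two-dimensional log chart.
\end{enumerate}
\end{prop}

\begin{proof}
By (C2) the residue field of $u$ has transcendence degree $\dim R-1$ over $K$. By Abhyankar's inequality, $u$ is then a valuation of $\Frac R$. For such a valuation the sequence of quadratic transforms $R=R_0\subset R_1\subset\cdots$ along $u$ reaches the valuation ring of $u$ \cite[Proposition 3]{Abh}. So $u$ is the order valuation of some $R_j$ of dimension $e\geq2$, and $j>0$ exactly in case (i).

A monomial ideal stays monomial under a quadratic transform, the exceptional divisor being one of its components. In both cases we can therefore choose a regular system of parameters $x_1,\ldots,x_e$ of $R_j$ with $JR_j\subset(x_1)$, in which $JR_j$ is monomial if $J$ is. If $j>0$ we take for $x_1$ an equation of the last exceptional divisor. Set
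\[
R'=R_j[x_2/x_1,\ldots,x_{e-1}/x_1]_{(x_1,x_e)}.
\]
This is a two-dimensional regular local ring of the blowup of $(x_1,\ldots,x_{e-1})$, and $u$ is its order valuation. By \ref{stability} its completion gives a chart with vertex $v$. If $J$ is monomial, then $JR'$ is a monomial in $x_1$ and $x_e$.

Assume finally that $j>0$ and that this log chart has two ends. The end $(x_1)$ restricts to a point of $\Delta_f$. The end $(x_e)$ restricts to another point of $\Db_f$, which is a limit of monomial valuations belonging to $\Delta_f$. By (C1) these two points have different images in $T$.
\end{proof}

\section{The ends of a chart}\label{sec_ends}

In this section and the next two, $f\colon S=\Spec R\to X$ is a two-dimensional chart and $M=\Frac R$. We begin by describing $X$ along an end.

\begin{pa}\label{condition_E}
The space $\Db_f$ is the union of the dense subset $\Delta_f$ and of the finitely many ends. Since $\Db_f$ is compact and $T$ is Hausdorff, (C1) is equivalent to the following condition:
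\begin{enumerate}[label=(E)]
\item if two distinct points of $\Db_f$ have the same image in $T$, both are ends.
\end{enumerate}
\end{pa}

\begin{pa}\label{jacobian}
Write $R=K[[x,y]]$ with $k\subset K$, and choose a separating transcendence basis $s_1,\ldots,s_{n-2}$ of $K$ over $k$. Let $\partial_1,\ldots,\partial_n$ be the partial derivatives with respect to $s_1,\ldots,s_{n-2},x,y$. As derivations of $M$, they are continuous for $\ord_\m$ and for every $\ord_P$. By (C2) the field $L$ is dense in $M$ for $\ord_\m$, so their restrictions to $L$ are linearly independent over $M$.

Let $O$ be a local ring of a smooth variety with function field $L$, and let $g_1,\ldots,g_n\in O$ be \'etale coordinates. Then $\Jac_f(O)=\det(\partial_ig_j)$ is a nonzero element of $M$, independent of the $g_j$ up to a unit of $O$.
\end{pa}

\begin{lem}\label{lem_divisorial}
For every end $P$, the point $w_P$ is divisorial.
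\end{lem}

\begin{proof}
The valuation $w_P$ of $L$ is discrete and nontrivial, so the completion $\widehat L$ is of the form $\kappa((z))$ with $k\subset\kappa$. The $\partial_i$ extend to $n$ linearly independent continuous derivations from $\widehat L$ to the completion of $M$ at $P$. Such a derivation is determined by its values on $\kappa$ and on $z$. As $k$ is perfect, we get $n\leq1+\dim_\kappa\Omega_{\kappa/k}\leq1+\trdeg_k\kappa$.
\end{proof}

\begin{pa}
Let $P$ be an end. The normalization of $R/P$ is a discrete valuation ring. Let $\widetilde\nu_P$ be the composite of $\ord_P$ with its valuation, and let $\nu_P$ be the restriction of $\widetilde\nu_P$ to $L$. The residue field of $\nu_P$ lies in a finite extension of $K$. So it is finitely generated over $k$, of transcendence degree at most $n-2$. We say that $P$ is \emph{algebraic} if this degree equals $n-2$. By Lemma~\ref{lem_divisorial}, $\nu_P$ has rank two: it is the composite of $w_P$ with a nontrivial discrete valuation $\overline\nu_P$ of the residue field of $w_P$. Writing $O_\mu$ for the ring of a valuation $\mu$, we set
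\[
\delta_f(P)=\ord_P\Jac_f(O_{w_P})\in\mathbb Z_{\geq0},
\]
where $\ord_P$ is taken with value group $\mathbb Z$.
\end{pa}

\begin{lem}\label{lem_neron}
Let $P$ be an end, set $w=w_P$ and $\nu=\nu_P$, and fix a finite subset of $O_\nu$. There is a modification $X'$, which is a scheme, whose local ring $O$ at the center of $\nu$ is regular and contains that subset, and such that $\widehat O$ has a regular system of parameters $t,z_1,\ldots,z_d$ with the following properties:
\begin{enumerate}
\item $t,z_1\in O$, $O_w=O_{(z_1)}$, and $\IZ O=(z_1^at^b)$ with $a,b>0$;
\item $z_1,\ldots,z_d$ generate the kernel $\p$ of $\widehat O\to\widehat{O_{\overline\nu}}$;
\item $d\geq2$ if $P$ is not algebraic.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ be a uniformizer of $w$, and let $t\in O_\nu$ lift a uniformizer of $\overline\nu$. Then $\IZ O_\nu=(z^at^b)$ with $a>0$, and we get $b>0$ by dividing $z$ by a power of $t$. Since $w(\IZ)>0$, \ref{admissible} shows that $O_\nu$ is the filtered union of the local rings $(O,\n)$ at the centers of $\nu$ on normalized admissible blowups. So we can assume that $O$ contains $z$, $t$ and the given subset, that $\IZ O=(z^at^b)$, that $O_w$ is a localization of $O$, and that $O$ has the same residue field as $\nu$. Put $d=\dim O-1$; then (iii) holds.

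The ring $\widehat O/\p=\widehat{O_{\overline\nu}}$ is a discrete valuation ring with uniformizer $t$, and $\p\cap O$ is the center of $w$. The formal fibers of $O$ being regular, $\widehat O_\p$ is regular of dimension $d$, and $z$ is part of a regular system of parameters of it. Thus $N=\p/\p^2$ has rank $d$ over $\widehat O/\p$, and the class of $z$ in $N$ is not torsion.

Let $O_1$ be the quadratic transform of $O$ along $\nu$, which is a localization of $O[\n/t]$. It is a local ring of a modification and has all the properties above, with the same $d$. The corresponding prime $\p_1$ is generated by $t^{-1}\p$, because the quotient of $\widehat{O_1}$ by the latter ideal has principal maximal ideal and maps onto $\widehat{O_{\overline\nu}}$. So division by $t$ induces a surjection $N\to N_1$ of modules of equal rank, which is then surjective on torsion submodules. If $g\in\p$ and $t^lg\in\p^2$ with $l\geq1$, then $t^{l-1}(g/t)\in\p_1^2$. Hence $N$ becomes free after finitely many quadratic transforms. Then $\p$ has $d$ generators and $O$ is regular.

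Now write $z\equiv t^lg$ modulo $\p^2$, where the class of $g$ is part of a basis of $N$. If $l\geq1$, then $z/t^2$ lies in $L\cap\widehat{O_1}=O_1$ and is congruent to $t^{l-1}(g/t)$ modulo $\p_1^2$. Replace $(O,z)$ by $(O_1,z/t^2)$. After $l$ such steps $z_1=z$ is part of a system of $d$ generators of $\p$, and (i) and (ii) hold.
\end{proof}

\section{Straightening the ends}\label{sec_straight}

Non-algebraic ends do occur, for instance in the charts obtained from Example~\ref{ex_transcendental}. The goal of this section is to remove them.

\begin{prop}\label{prop_straight}
There is a two-dimensional chart with the same vertex as $f$, all of whose ends are algebraic. It is a log chart (respectively a strict chart) if $f$ is.
\end{prop}

We first show that a small perturbation of $f$ near its ends can be glued to the rest of $f$.

\begin{pa}\label{setting_gluing}
Let $\Spec A_0\subset X$ be an affine open containing the image of $f$. Let $S'\to S$ be a nonempty sequence of blowups of closed points, with reduced exceptional curve $F$. For $p\in F$ write $R_p=\widehat{\OO_{S',p}}$. Let $\Sigma$ be a finite set of regular closed points of $F$. For $q\in\Sigma$ write $R_q=K_q[[x,y]]$, with $F$ given by $y=0$. Let $O\supset A_0$ be a ring as in \ref{jacobian} that is contained in $R_q$ for all $q\in\Sigma$, and denote the inclusions by $\phi_q$.
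\end{pa}

\begin{lem}\label{lem_gluing}
For $m$ large enough the following holds. Let $\phi'_q\colon O\to R_q$, for $q\in\Sigma$, be $k$-homomorphisms with $\phi'_q\equiv\phi_q$ modulo $y^m$. Then there are a $k$-morphism $f'\colon S\to\Spec A_0$ and $k$-automorphisms $\alpha_p$ of $R_p$, for $p\in F$, congruent to the identity modulo the square of the ideal of $F$, such that on $A_0$
\[
\alpha_p\circ f'^*=f^*\quad(p\notin\Sigma),\qquad\alpha_q\circ f'^*=\phi'_q\quad(q\in\Sigma).
\]
\end{lem}

\begin{proof}
Let $\mathcal J$ be an invertible ideal of $S'$ with zero set $F$ that is ample on $F$, and set $S'_i=V(\mathcal J^i)$. The scheme $S'$ is the base change of a scheme $Q$ obtained from $\mathbb A^2_K$ by blowing up points over the origin, and the $S'_i$ are closed subschemes of $Q$. Since $k$ is perfect, $Q$ is formally smooth over $k$, with a locally free tangent sheaf $\Theta$ of rank $n$. By Serre vanishing we can fix $i_0\geq2$ such that
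\begin{equation}\label{eq_vanishing}
H^1\big(S'_1,\Theta\otimes\mathcal J^i/\mathcal J^{i+1}\big)=0\qquad\text{for all }i\geq i_0.
\end{equation}

Set $W_q=K_q((x))[[y]]$. We claim that for large $m$ there is a $k$-automorphism $\tau_q$ of $W_q$, congruent to the identity modulo $\mathcal J^{i_0}$, with $\tau_q\phi_q=\phi'_q$. Take coordinates $s_1,\ldots,s_{n-2},x,y$ on $R_q$ as in \ref{jacobian}. For $\varepsilon\in(y^2W_q)^n$, Taylor's formula with divided power derivatives, $\tau_\varepsilon(h)=\sum_I\partial^{[I]}(h)\,\varepsilon^I$, defines an automorphism of $W_q$. If $g_1,\ldots,g_n$ are \'etale coordinates of $O$, the equalities $\tau_\varepsilon(\phi_qg_j)=\phi_q'g_j$ form a system of power series equations in $\varepsilon$ over $W_q$. Its Jacobian determinant at $0$ has finite order $l$ in $y$, by \ref{jacobian} applied to the chart $\Spec R_q\to X$. For $m>2l+1$, Hensel's lemma gives a solution $\varepsilon\equiv0$ modulo $y^{m-l}$. Then $\tau_\varepsilon\phi_q$ and $\phi'_q$ agree on the $g_j$ and modulo $y$. They are equal because $O$ is formally \'etale over $k[g_1,\ldots,g_n]$. This proves the claim.

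Let $j$ be the inclusion of $F\setminus\Sigma$ in $F$. Define a sheaf of $k$-algebras $\OO^\tau_i$ on $F$ as the kernel of
\[
j_*j^*\OO_{S'_i}\oplus\bigoplus_{q\in\Sigma}R_q/\mathcal J^i\longrightarrow\bigoplus_{q\in\Sigma}W_q/\mathcal J^i,\qquad(a,(b_q))\longmapsto(\tau_q(a)-b_q).
\]
Without the $\tau_q$ this map is surjective with kernel $\OO_{S'_i}$, and the same holds for the graded pieces $\mathcal J^i/\mathcal J^{i+1}$, on which the $\tau_q$ act trivially. So $\OO^\tau_i=\OO_{S'_i}$ for $i\leq i_0$, and the snake lemma gives square-zero extensions
\[
0\to\mathcal J^i/\mathcal J^{i+1}\to\OO^\tau_{i+1}\to\OO_i^\tau\to0.
\]
In particular each $S^\tau_i=(F,\OO_i^\tau)$ is a scheme. The obstruction to extending a morphism $S_i^\tau\to Q$ that is the inclusion on $S'_1$ to $S^\tau_{i+1}$ lies in the group \eqref{eq_vanishing}. Thus $S'_{i_0}\to Q$ extends to all orders. We obtain compatible homomorphisms $\alpha\colon\OO_{S'_i}\to\OO_i^\tau$. They induce the identity on the graded pieces of degree $0$ and $1$, hence on all of them, so they are isomorphisms.

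Passing to completed stalks, and projecting to $R_q/\mathcal J^i$ at the points of $\Sigma$, we get the automorphisms $\alpha_p$. For $a\in A_0$, the pair $(f^*a,(\phi'_qa))$ defines compatible global sections of the $\OO_i^\tau$. We let $f'^*a$ be their preimage under $\alpha$ in $\varprojlim H^0(\OO_{S'_i})=R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_straight}]
Assume that $f$ has a non-algebraic end. It is enough to construct a chart $f'$ with the same vertex, which is log or strict if $f$ is, and for which $\sum_P\delta_{f'}(P)<\sum_P\delta_f(P)$. Let $\nu$ be the valuation of $L$ associated with that end, and let $\mathcal P$ be the set of all ends $P$ with $\nu_P=\nu$. These ends will be moved together.

\step{1}{Choice of models.}
If $P\notin\mathcal P$, then $O_\nu\not\subset O_{\nu_P}$, as both rings have rank two. So we can choose $X'$ and $(O,\n)$ as in Lemma~\ref{lem_neron}, with $d\geq2$, such that the center $\xi_P$ of $\nu_P$ on $X'$ is not in $\Spec O$ for $P\notin\mathcal P$.

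Choose a nonempty sequence of point blowups $S^0\to S$ on which $J$ defines a divisor with strict normal crossings. The strict transform of an end $P$ meets the exceptional curve at one point $q^0_P$. Let $x_0$ and $y$ be equations at $q_P^0$ of the strict transform and of the exceptional curve. When this point is blown up repeatedly, the union of its local rings is $O_{\widetilde\nu_P}$. So we can assume that $\OO_{S^0,q_P^0}$ dominates $\OO_{X',\xi_P}$ for every end $P$. Let $S'$ be the blowup of $S^0$ at all the $q^0_P$, and let $q_P$ be the corresponding points of $S'$, with parameters $x=x_0/y$ and $y$. We use the notation of \ref{setting_gluing}, with $\Sigma=\{q_P\mid P\in\mathcal P\}$.

For $P\in\mathcal P$ we have a local homomorphism $\phi_P\colon\widehat O\to\widehat{\OO_{S^0,q^0_P}}\subset R_{q_P}$. By Lemma~\ref{lem_neron} it sends $z_1,\ldots,z_d$ into $(x_0)$, and up to units
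\begin{equation}\label{eq_monomial}
\phi_P(t)=y^{e_1},\qquad\phi_P(z_1)=x_0^{e_2}y^{e_3},\qquad e_1,e_2>0.
\end{equation}

\step{2}{The perturbation.}
Let $m$ be large. For $2\leq i\leq d$ choose $z'_i\in O$ congruent to $z_i$ modulo $\n^m\widehat O$. Let $\sigma$ be the automorphism of $\widehat O$ that fixes $t$, $z_1$ and a coefficient field containing $k$, and sends $z'_i$ to $z_i$. It preserves $\IZ\widehat O$, and $\phi_P\sigma\equiv\phi_P$ modulo $(x_0,y)^m$, hence modulo $y^mR_{q_P}$. Lemma~\ref{lem_gluing} applied to the $\phi_P\sigma$ gives a morphism $f'$ and automorphisms $\alpha_p$.

Put $J'=f'^*(\IZ)R$. Each $\alpha_p$ carries $J'R_p$ to $JR_p$ and preserves the components of $F$. So $J$ and $J'$ define divisors on $S'$ with the same exceptional part, whose other components cross $F$ transversally at the same points $q_P$ and have the same coefficients. Sorting semivaluations by their center on $S'$, we obtain from the $\alpha_p$ a bijection between $\Db_f$ and $\Db_{f'}$. It preserves ends, completed residue fields and the point $\ord_\m$.

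Let $N_P\subset N^0_P$ be the open subsets of $\Db_f$ consisting of the end $P$ together with the points centered at $q_P$, respectively at $q_P^0$. Under our bijection $f'_*$ becomes the map $\varphi\colon\Db_f\to T$ given by
\[
\varphi(u)=u\circ\phi_P\circ\sigma\ \text{ if }u\in N_P\text{ with }P\in\mathcal P,\qquad\varphi(u)=f_*u\ \text{ otherwise}.
\]
Since $\sigma$ is an automorphism of $\widehat O$, the morphism $f'$ satisfies (C2).

\step{3}{$\varphi$ is close to $f_*$.}
Fix $P\in\mathcal P$. On $N_P^0$ consider the function $\rho(u)=u(y)/u(x_0)$. Then $N_P=\{\rho<1\}$, and $N_P^+=\{\rho\leq1\}$ is compact. We claim that, for every nonzero $g\in O$, the function $e^{-u(\phi_P\sigma g)}$ tends to $e^{-u(\phi_Pg)}$ uniformly on $N^+_P$ as $m\to\infty$.

As $\sigma$ fixes $z_1$, we can assume that $z_1$ does not divide $g$, that is $w_P(g)=0$. Then $\phi_Pg$ is congruent modulo $x_0$ to a unit times $y^l$ for some $l$, and the same is true of $\phi_P\sigma g$ if $m>l$. Where $u(x_0)>l\,u(y)$, both elements have value $l\,u(y)$. On the rest of $N_P^+$ the equality $u(J)=1$ bounds $u(y)$ below by some $\epsilon>0$ independent of $m$, and the difference of the two elements has value at least $m\epsilon$. This proves the claim.

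The set $D_P=\Db_f\setminus\big(N^0_P\cup\bigcup_{P'\neq P}N_{P'}\big)$ is compact, contains no end and is disjoint from $N_P^+$. By (E) the compact sets $f_*D_P$ and $f_*N_P^+$ are disjoint. By the claim we can take $m$ so large that
\begin{equation}\label{eq_disjoint}
\varphi(N_P)\cap f_*D_P=\emptyset\qquad\text{for all }P\in\mathcal P.
\end{equation}

\step{4}{$f'$ is a chart.}
We check (E) for $\varphi$. Assume that $\varphi(u)=\varphi(u')$. Since (E) holds for $f_*$, we can suppose that $u\in N_P$ with $P\in\mathcal P$. The center of $\varphi(u)$ on $X'$ is then a point of $\Spec O$ of codimension at least two. Indeed it is $\n$ if $u$ is not an end, and otherwise it is a prime containing $z_1$ and $z'_2$ but not $t$. We consider the possible positions of $u'$.

Suppose that $u'\in N_{P'}$ with $P'\notin\mathcal P$. Then the center of $\varphi(u')$ is either $\xi_{P'}\notin\Spec O$ or the center of $w_{P'}$. We may assume in Step 1 that every $w_{P'}$ is a divisor on $X'$, since the proof of Lemma~\ref{lem_neron} can start from an arbitrarily high admissible blowup. So this case is impossible.

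Suppose that $u'\in N^0_P\setminus N_P$. By \eqref{eq_monomial}, and because $\sigma$ fixes $t$ and $z_1$, the ratio of the values of $\varphi(\cdot)$ on $t$ and on $z_1$ equals $e_1\rho/(e_2+e_3\rho)$ on all of $N_P^0$. Hence $\rho(u)=\rho(u')$, which is false.

By \eqref{eq_disjoint} the only remaining case is that $u'\in N_{P'}$ with $P'\in\mathcal P$. Comparing centers, either both $u$ and $u'$ are ends or neither is. In the latter case $\varphi(u)$ and $\varphi(u')$ agree on $\widehat O$. Composing with $\sigma^{-1}$ gives $f_*u=f_*u'$, so $u=u'$.

\step{5}{Conclusion.}
By Step 2 the charts $f$ and $f'$ have the same vertex, and corresponding components of the divisors of $J$ and $J'$ on $S'$ have the same intersection numbers with the components of $F$. These numbers determine whether the ideal is principal, the multiplicities of its branches in $S$, and their mutual intersection numbers. So $J'$ is monomial if $J$ is. If $f$ is strict with two ends, only one of them is in $\mathcal P$, and the first case of Step 4 shows that $f'$ is strict.

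The orders of Jacobians along an end $P$ can be computed in $R_{q_P}$, since $S'\to S$ is an isomorphism away from $F$. They are unchanged by automorphisms of $R_{q_P}$. So $\delta_{f'}(P)=\delta_f(P)$ for $P\notin\mathcal P$. Let $P\in\mathcal P$, and put $w'=\varphi(\ord_P)$. By the chain rule for the automorphism $\sigma$,
\[
\ord_P\Jac_{f'}(O)=\ord_P\Jac_f(O)=\delta_f(P).
\]
On the other hand, $\Jac_{f'}(O)$ is the product of $\Jac_{f'}(O_{w'})$ with the Jacobian of the inclusion $O\subset O_{w'}$. That inclusion is not \'etale, because the center of $w'$ has codimension at least two. So its Jacobian is not a unit of $O_{w'}$, and $\delta_{f'}(P)<\delta_f(P)$.
\end{proof}

\section{Algebraization}\label{sec_alg}

We can now construct a modification of $(X,Z)$ from a chart.

\begin{thm}\label{thm_algebraization}
Let $f$ be a two-dimensional chart with vertex $v$. There is a modification $Y$ of $(X,Z)$ on which the center of $v$ is a regular point of codimension two. If $f$ is a log chart (respectively a strict chart), we can arrange that this point is a normal crossing (respectively strict normal crossing) point.
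\end{thm}

\begin{proof}
We can replace $X$ by its normalization, to which $f$ lifts. By Proposition~\ref{prop_straight} we can assume that all ends are algebraic. Fix $A_0$ as in \ref{setting_gluing} and $s_1,\ldots,s_{n-2}$ as in \ref{jacobian}.

\step{1}{Choice of a blowup of $X$.}
Let $\mu$ be a Krull valuation of $M$ dominating $R$. We claim that there are an admissible blowup $X'$ and monic polynomials $H_j$, with coefficients in the local ring of $X'$ at the center of $\mu$, such that $\mu(H_j(s_j))>0$ for all $j$.

The formula $u(g)=\sup\{i/l\mid i\geq0,\ l>0,\ l\mu(g)\geq i\mu(J)\}$ defines a point $u$ of $\Db_f$, and $u(g)>u(h)$ implies $\mu(g)>\mu(h)$. If $u$ is an end $P$, it follows that $O_\mu\subset R_P$, so $\mu=\widetilde\nu_P$. Since $P$ is algebraic, the $s_j$ are residually algebraic over the residue field of $\nu_P$, and the claim follows from \ref{admissible}. If $u\in\Delta_f$, then by (C2) there are $a_j,b_j\in A_0$ with $u(b_js_j-a_j)>u(b_j)$. In particular $u(b_j)$ is finite, and by \ref{admissible} we can take for $H_j$ the linear polynomial with root $a_j/b_j$.

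For fixed $X'$ and $H_j$, the property in the claim defines a constructible set of valuations $\mu$, and it persists on higher blowups. The Zariski--Riemann space of valuations dominating $R$ is compact in the constructible topology. So a single $X'$ works for all $\mu$. We can assume that $v$ and all the $w_P$ are divisors on $X'$. Replacing the ideal $\mathfrak a$ that is blown up by the integral closure of a suitable power, we can also assume that $X'$ is normal.

\step{2}{Comparison of completed local rings.}
Let $S'$ now denote the normalized blowup of $\mathfrak aR$, let $F$ be its reduced closed fiber, and let $g\colon S'\to X'$ be the induced morphism. The morphism $S'\to S\times_XX'$ is finite. So for $p\in F$ the field $\kappa(p)$ is finite over the compositum of $K$ and $\kappa(g(p))$. By Step 1, applied to a valuation with center $p$, it is finite over $\kappa(g(p))$. By the dimension formula $p$ and $g(p)$ have the same codimension. In particular $F$ is a connected curve, as $v$ is a divisor on $X'$.

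Let $G$ be the closure of $g(F)$, with its reduced structure. The generic points of $F$ correspond to points of $\Delta_f$. By (C1) and (C2) they are mapped bijectively to the generic points of $G$, with trivial residue field extensions. By (E), no $w_P$ is a component of $G$. Since $G$ lies over $Z$, it follows that $g^{-1}(G)=F$ as sets.

Let $q$ be a closed point of $F$ and $\xi=g(q)$. We claim that $\widehat{\OO_{X',\xi}}\to\widehat{\OO_{S',q}}$ is an isomorphism. The generic point of every curve of $S'$ lying over $Z$ is sent to a point of codimension one, so $q$ is isolated in $g^{-1}(\xi)$. Our homomorphism is therefore finite. It is injective, both rings being normal domains of dimension two. Let $u_0$ be a divisorial valuation of the first ring, centered at its maximal ideal. Its extensions to the second ring are points of $\Delta_f$ with the same image in $T$. By (C1) and (C2) there is only one extension, and it has local degree one. As $O_{u_0}$ is excellent, the degree of the extension of fraction fields is the sum of the local degrees. So this degree is one, and the claim follows by normality.

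\step{3}{Approximation.}
Let $R^h\subset R$ be the henselization of $K[x,y]_{(x,y)}$. By Artin's theorem \cite[Theorem 1.10]{Art}, a solution in $R$ of a finite polynomial system over $R^h$ can be approximated to any $\m$-adic order by solutions in $R^h$. Choose generators $h_P$ of the ends. Given finitely many identities $f^*a=b\prod h_P^{l_P}$, with $a\in A_0$ and $b\in R$, we can thus find $\widetilde f\colon\Spec R^h\to\Spec A_0$ and $\widetilde b,\widetilde h_P\in R^h$, arbitrarily close to $f$, $b$ and $h_P$, that satisfy the same identities.

We apply this to generators $a_i$ of $\mathfrak a$, written as $f^*a_i=b_ih$, where $h$ is a fixed monomial in the $h_P$ and the $b_i$ generate an $\m$-primary ideal $\mathfrak b$. If $f$ is a log chart we add generators of $\IZ$, written as multiples of the monomial that generates $J$. Then $\widetilde f^*(\IZ)R^h$ is the same monomial in the $\widetilde h_P$, which are part of a regular system of parameters. If $f$ is strict with two ends, we also add an element $a$ on which the two $w_P$ differ, with $b$ prime to both $h_P$. The ideals $(b,h_P)$ contain a power of $\m$, so this coprimality is preserved. The two branches $\widetilde h_P=0$ then induce different points of $T$.

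Take the approximation close enough that $\widetilde f\equiv f$ modulo $\m^2$ and $\widetilde b_i\equiv b_i$ modulo $\m^2\mathfrak b$. The $\widetilde b_i$ then generate $\mathfrak b$, so $\widetilde f$ lifts to a morphism $\widetilde g\colon S'\to X'$ that agrees with $g$ modulo $\m^2\OO_{S'}$. Hence $\widetilde g=g$ on $F$, and $\widetilde g$ also induces isomorphisms of completed local rings at the closed points $q$ of $F$. In $\Spec\widehat{\OO_{S',q}}$, the curve $\widetilde g^{-1}(G)$ contains $F$ and has as many branches as $g^{-1}(G)=F$. Therefore $\widetilde g^{-1}(G)=F$ as sets.

\step{4}{Gluing.}
The morphism $\widetilde f$ extends to a morphism $Y_1\to X$, where $Y_1$ is a smooth affine variety with a point $\eta$ such that $\OO^h_{Y_1,\eta}=R^h$. Let $C$ be the closure of $\eta$. The ideal $\mathfrak b$ comes from an ideal of $Y_1$ with zero set $C$. Let $\pi\colon Y'_1\to Y_1$ be its normalized blowup, whose base change to $S$ is $S'$. Since $\pi$ is proper, after shrinking $Y_1$ around $\eta$ we can assume the following: $\widetilde g$ extends to an \'etale morphism $Y'_1\to X'$, the preimage $E$ of $G$ has the same support as $\pi^{-1}(C)$, and the generic points of $E$ are those of $F$. The morphism $E\to G$ is \'etale and separated, and it is birational by Step 2. So it is an open immersion.

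We now glue $Y_1$ to $X'\setminus G$ along the \'etale morphism $Y_1\setminus C=Y'_1\setminus E\to X'\setminus G$. Set $V=Y_1\sqcup(X'\setminus G)$ and $V^\circ=V\setminus C$. The union of the diagonal of $V$ and of $V^\circ\times_{X'}V^\circ$ is a quasi-compact \'etale equivalence relation on $V$. Its quotient $Y^\circ$ is an integral algebraic space of finite type over $X$. It contains $X'\setminus G$ as an open subspace with complement $C$, and $Y_1\to Y^\circ$ is \'etale and an isomorphism over $C$. In particular $Y^\circ\to X$ is an isomorphism over $X\setminus Z$.

The same construction with $Y'_1$ in place of $Y_1$ yields the open subscheme $X^\circ=(X'\setminus G)\cup\widetilde g(Y_1')$ of $X'$, because $E\to G$ is an open immersion. We thus obtain a morphism $X^\circ\to Y^\circ$ whose base change to $V$ is $\pi\sqcup\mathrm{id}$. It is proper and surjective, and $X^\circ$ is separated, so $Y^\circ$ is separated. By Nagata's theorem for algebraic spaces \cite[Theorem 1.2.1]{CLO}, $Y^\circ$ is a dense open subspace of an algebraic space $Y$ proper over $X$, which we can take to be reduced. Then $Y$ is a modification.

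The center of $v$ on $X'$ lies in $g(F)=\widetilde g(F)$, so its center on $Y$ is $\eta$. Since $\OO^h_{Y,\eta}=R^h$, the required properties of this point follow from Step 3.
\end{proof}

\section{Log essential valuations}\label{sec_log}

In this section we prove the main theorem. The previous results already give a local statement, in every dimension and characteristic.

\begin{thm}\label{thm_local}
Let $k$ be a perfect field. For a divisorial point $v$ of $T_{X,Z}$ the following are equivalent:
\begin{enumerate}
\item $v$ belongs to a simple domain;
\item $v$ is the vertex of a two-dimensional log chart;
\item on some modification of $(X,Z)$, the center of $v$ is a normal crossing point of codimension at least two.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem_domain_chart} and Proposition~\ref{prop_reduction} show that (i) implies (ii). Theorem~\ref{thm_algebraization} shows that (ii) implies (iii), and Lemma~\ref{lem_tube} that (iii) implies (i).
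\end{proof}

\begin{pa}\label{resolution}
We use the following forms of resolution for algebraic spaces of finite type over a field of characteristic zero; see \cite[Theorem 3]{Kol} and \cite[\S1.1]{Tem}. An integral space with a divisor has a strict log resolution that is an isomorphism wherever the space is regular and the divisor has strict normal crossings. On a regular space with a strict normal crossing divisor, a closed subvariety can be made regular and to have strict normal crossings with the total boundary, by blowups in regular centers lying over the points where this fails. In dimension two and any characteristic, resolution and embedded resolution of curves commute with \'etale morphisms \cite{CJS}, so they apply to algebraic spaces.
\end{pa}

\begin{lem}\label{lem_extension}
Assume that $\operatorname{char}k=0$ or $n=2$. Let $\eta$ be a point of codimension two of a modification $Y$. If $\eta$ is a regular (respectively normal crossing, strict normal crossing) point, there is a resolution (respectively log resolution, strict log resolution) of $(X,Z)$ that dominates $Y$ and is isomorphic to it over a neighborhood of $\eta$.
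\end{lem}

\begin{proof}
The first case follows from \ref{resolution}. In the other two we can assume that $Y$ is regular and that $\IZ\OO_Y$ is invertible. Then \ref{resolution} applies directly, unless two branches of one component $D$ of the preimage of $Z$ cross at $\eta$. If $n=2$, it is then enough to resolve the finitely many other bad points. So assume that $\operatorname{char}k=0$, and let $C$ be the closure of $\eta$. We will make all points of $C$ normal crossing points.

By blowups away from $\eta$ we can arrange that the preimage of $Z$ is $D\cup H$, where $H$ has strict normal crossings, that $C$ is regular and transverse to $H$, and that the quadratic tangent cone of $D$ is nondegenerate along $C\setminus H$. Let $e$ and $\phi$ be local equations of $H$ and $D$, and let $\mathcal I$ be the ideal of $C$. The two branches at $\eta$ determine two saturated subsheaves of rank one of $\mathcal I/\mathcal I^2$. They are invertible because $C$ is regular; let $\ell_1,\ell_2\in\mathcal I$ be local generators. By Gauss's lemma $\phi\equiv h\ell_1\ell_2$ modulo $\mathcal I^3$ for some function $h$. The ideal $\mathfrak c=(\ell_1,\ell_2)+\mathcal I^2$ is globally defined. By nondegeneracy there is an integer $s\geq1$ such that, along all of $C$,
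\[
e^s\in(h)+\mathcal I\qquad\text{and}\qquad e^s\mathcal I\subset\mathfrak c.
\]

Let $Y'$ be the blowup of $\mathfrak c+(e^{4s})$. Consider its chart $\OO'=\OO_Y[e^{-4s}\mathfrak c]$ and the ideal $\mathcal I'=e^{-4s}\mathfrak c\,\OO'$. We have $\mathcal I\OO'\subset e^{3s}\mathcal I'$. So $\OO'/\mathcal I'$ is a quotient of $\OO_C$, and it equals $\OO_C$ because it does where $e\neq0$. Thus $\mathcal I'$ defines the strict transform $C'\cong C$. Since $e^{-4s}\mathcal I^2\subset\mathcal I'^2$, the functions $x=e^{-4s}\ell_1$ and $y=e^{-4s}\ell_2$ generate $\mathcal I'$ near $C'$, and $Y'$ is regular there. Moreover $h$ divides $e^s$ near $C'$, and hence
\[
\phi=he^{8s}(xy+\psi)\qquad\text{with }\psi\in\mathcal I'^3.
\]
Write $xy+\psi$ as a quadratic form in $x$ and $y$. By Hensel's lemma it factors, in the henselian local ring at any point of $C'$, as a product of two generators of $\mathcal I'$. The preimage of $Z$ is defined as a set by $e(xy+\psi)$. So all points of $C'$ are normal crossing points, and all other points near $C'$ are strict ones.

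The locus of points of $Y'\setminus C'$ that are not strict normal crossing points is therefore closed in $Y'$. We apply \ref{resolution} to $Y'\setminus C'$ and glue the result to a neighborhood of $C'$.
\end{proof}

\begin{thm}\label{thm_main}
Assume that $k$ has characteristic zero, or that $k$ is perfect and $n=2$. A divisorial point $v$ of $T_{X,Z}$ is log essential if and only if it belongs to no simple domain of $T_{X,Z}$.
\end{thm}

\begin{proof}
If $v$ is not log essential, it belongs to a simple domain by Lemma~\ref{lem_tube}. Conversely, assume that $v$ belongs to a simple domain. By Theorems~\ref{thm_local} and~\ref{thm_algebraization}, its center on some modification is a normal crossing point of codimension two. By Lemma~\ref{lem_extension} its center on some log resolution has codimension two.
\end{proof}

\begin{cor}\label{cor_formal}
Under the same assumption, let $x$ be the center of $v$ on $X$. Whether $v$ is log essential depends only on the $k$-algebra $\widehat{\OO_{X,x}}$, the ideal generated in it by $\IZ$, and the extension of $v$ to it.
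\end{cor}

\begin{proof}
A chart with vertex $v$ is given by a local homomorphism $\widehat{\OO_{X,x}}\to R$, and all points of $f_*\Delta_f$ have center $x$. By \ref{stability}, condition (ii) of Theorem~\ref{thm_local} involves only the data listed.
\end{proof}

The reader who prefers strict normal crossings can use the following variant.

\begin{prop}\label{prop_strict}
Under the same assumption, $v$ is a divisor on every strict log resolution if and only if it belongs to no simple domain with $c=2$ for which either $r=1$, or $r=2$ and $\ord_{x_1}$, $\ord_{x_2}$ induce inequivalent valuations of $L$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm_algebraization}, Lemma~\ref{lem_extension} and the proof of Lemma~\ref{lem_tube}, the vertex of a strict chart has a center of codimension two on some strict log resolution, and lies in a domain as in the statement. So it suffices to produce a strict chart with vertex $v$ from either such a domain or a strict log resolution $Y$ on which $v$ is not a divisor.

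In both cases Lemmas~\ref{lem_tube} and~\ref{lem_domain_chart} give a log chart $f$ with $v\in f_*\Delta_f$. By Proposition~\ref{prop_reduction}(i) we can assume that $v$ is its vertex. If $f$ has dimension $e=2$, it is strict by hypothesis. If $e\geq3$, consider the chart constructed in Proposition~\ref{prop_reduction}(ii). In the case of a domain we can choose $x_e$ not dividing $J$, so that there is only one end. In the case of a resolution, if there are two ends, their centers on $Y$ have codimensions $e-1$ and $1$, so they are distinct.
\end{proof}

\begin{rem}
Theorem~\ref{thm_main} fails in dimension three if log resolutions are required to be schemes. In the first example of \cite{dF}, $Z$ is an isolated singular point of a complex threefold $X$. The blowup of $Z$ has a single node, which is an ordinary double point and the only singularity of the exceptional surface. De Fernex shows that the valuation $v$ obtained by blowing up the node has as its center a component of the exceptional locus on every resolution by a scheme. So $v$ is a divisor on every log resolution by a scheme. A small resolution of the node is a log resolution by an algebraic space on which the center of $v$ is a curve, so $v$ belongs to a simple domain.
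\end{rem}

\section{Essential valuations}\label{sec_ess}

We finally turn to the analogue of \cite[Theorem 10.8]{Fan}, which would say that a divisorial point is essential if and only if it belongs to no elementary domain.

\begin{thm}\label{thm_essential}
Assume that $k$ has characteristic zero, or that $k$ is perfect and $n=2$. Let $v$ be a divisorial point of $T_{X,Z}$.
\begin{enumerate}
\item If $v$ belongs to no elementary domain, then $v$ is essential.
\item If $v$ is essential and belongs to an elementary domain $U\cong\Delta(A,J)$, then $v$ is the order valuation of $A$ at a prime of height at least three.
\end{enumerate}
In particular, the converse of (i) holds if $n=2$.
\end{thm}

\begin{proof}
Part (i) follows from Lemma~\ref{lem_tube}. If $v\in U$ is not of the form described in (ii), it is the vertex of a two-dimensional chart by Lemma~\ref{lem_domain_chart} and Proposition~\ref{prop_reduction}(i). It is then not essential, by Theorem~\ref{thm_algebraization} and Lemma~\ref{lem_extension}.
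\end{proof}

\begin{pa}
Let $\operatorname{char}k=0$ and $n\geq4$. In the affine space with coordinates $x,y,z,s,t,a_1,\ldots,a_{n-4}$, consider the variety
\[
X=\big\{xy=z^2-(1+t)(s^2-t^3)^2,\ \ 1+t\neq0\big\}.
\]
Its singular locus is $Z=V(x,y,z,s^2-t^3)$. The normal cone of $X$ along $Z_0=V(x,y,z,s,t)$ is the integral quadric $xy=z^2$. So the order of vanishing along $Z_0$ is a divisorial valuation $v$, which we take with value group $\mathbb Z$. Its residue field is generated by the $n-1$ algebraically independent elements $x/z$, $s/y$, $t/y$ and $a_i$.
\end{pa}

\begin{thm}\label{thm_counter}
The valuation $v$ is essential and belongs to an elementary domain of $T_{X,Z}$. Moreover, the analogue of Corollary~\ref{cor_formal} for essential valuations is false for $v$.
\end{thm}

\begin{proof}
Let $X_1\to X$ be the \'etale double cover $r^2=1+t$, with involution $\iota$, and let $Z_1$ be the preimage of $Z$. It is irreducible, since the cusp is parametrized by $(s,t)=(\theta^3,\theta^2)$ and $1+\theta^2$ is not a square. With $z_\pm=z\pm r(s^2-t^3)$, the equation of $X_1$ is $xy=z_+z_-$. Let $v_1$ be the lift of $v$ centered in the copy of $Z_0$ where $r=1$.

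The blowup of $(x,z_+)$ is a resolution of $(X_1,Z_1)$. Indeed, its chart with coordinate $\lambda=x/z_+=z_-/y$ is
\[
V=\Spec k[\lambda,y,s,r^{\pm1},a_1,\ldots,a_{n-4}],\qquad z_+=\lambda y+2r(s^2-t^3),
\]
and the other chart is similar. The preimage of $Z$ in $V$ is $V(y,z_+)=V(y,s^2-t^3)$. It is irreducible of codimension two; call its generic point $\zeta$. The center of $v_1$ is the generic point $\eta$ of $V(y,s,r-1)$, a specialization of $\zeta$ of codimension three. So $v_1$ is not essential, and the proof of Lemma~\ref{lem_tube} gives an elementary domain containing $v_1$ inside the tube of our copy of $Z_0$. The cover $X_1\to X$ identifies the formal completions along $Z_0$, and hence the tubes. Thus $v$ belongs to an elementary domain, and both assertions will follow if we show that $v$ is essential.

Assume that $v$ is not a divisor on some resolution $Y$. Then $Y_1=Y\times_XX_1$ is a resolution of $(X_1,Z_1)$ on which $\iota$ acts, and the center $p$ of $v_1$ has codimension at least two. The regular local ring $O=\OO^h_{Y_1,p}$ has a local homomorphism to the henselization of $O_{v_1}$. The functions $x,y,z_+,z_-$ have value $1$. So each of them is part of a regular system of parameters of $O$, and in particular is prime. As $xy=z_+z_-$, after applying if necessary the symmetry that exchanges $x$ and $y$ we can assume that $\lambda$ is a unit of $O$. The birational map from $Y_1$ to $V$ is then defined at $p$, and sends $p$ to $\eta$.

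We claim that no prime of height one of $O$ lies over $Z$. Such a prime would be $(y)$, and would contain $s^2-t^3$. Since $O/(y)$ is normal, we could write $s=\theta^3+by$ and $t=\theta^2+b'y$, with $b,b'\in O$ and $\theta$ in the maximal ideal. The residues at $v_1$ of $s/y$ and $t/y$ would then lie in $\kappa(p)$. So do those of the $a_i$ and of $x/z$, which has the same residue as $\lambda$. This gives $\trdeg_k\kappa(p)\geq n-1$, a contradiction.

The map to $V$ is an open immersion away from $Z$. By the claim its Jacobian is a unit in codimension one, and hence a unit of $O$. So it is \'etale, and therefore an open immersion, near $p$. Thus $Y_1$ and $V$ share an open subset containing $\eta$, and hence containing $\zeta$.

The valuation $\ord_\zeta$ is the order of vanishing along $Z_1$, at whose generic point $X_1$ has the node $xy=z_+z_-$. As $Z_1$ is irreducible, this valuation is invariant under $\iota$, and so is its center $\zeta$ on $Y_1$. Therefore $\iota(\lambda)=x/z_-=z_+/y$ is regular at $\zeta$. This is absurd, because $y$ and $z_+$ form a regular system of parameters at $\zeta$.
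\end{proof}

\end{document}
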